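\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the smash product theorem\\[2pt]
for nonlocal vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of Li's theorem that the smash product of an
$H$-module nonlocal vertex algebra $V$ with a vertex bialgebra $H$ is a
nonlocal vertex algebra. The space $V\otimes H$ is first made an
$H$-module by the diagonal action, and each vertex operator of the smash
product is factored into an operator from $V$ and an operator from $H$.
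Weak associativity is then obtained from a single commutation. A family
of modules is constructed by the same argument.
\end{abstract}

\section{Introduction}

Let $H$ be a bialgebra and $A$ an $H$-module algebra (see \cite{M}). The
associativity of the smash product $A\sharp H$ can be checked by
multiplying out. It can also be read off from two actions on
$A\otimes H$, that of $A$ on the first factor and the diagonal action of
$H$, because left multiplication by $a\otimes h$ is the action of $h$
followed by that of $a$. This viewpoint is standard, and is an instance
of Beck's description of distributive laws by liftings \cite{B}.

In this paper we use it to prove the main theorem of Li's paper
\cite[Theorem 4.9]{Li3}. For a vertex bialgebra $H$ and an $H$-module
nonlocal vertex algebra $V$, the theorem says that
\[
Y^{\sharp}(u\otimes h,x)(v\otimes k)
=\sum Y(u,x)Y(h_{(1)},x)v\otimes Y(h_{(2)},x)k
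\]
makes $V\otimes H$ a nonlocal vertex algebra, in which $V$ and $H$ are
subalgebras obeying an explicit commutation relation. The construction
has since been used to deform vertex algebras and to study quantum affine
vertex algebras (see \cite{JKLT}, \cite{K}).

Li's proof expands both sides of weak associativity on three pure
tensors, with five Sweedler components. It then adjusts the order of a
pole to accommodate three associativity relations, and matches the two
results by coassociativity. The commutation relation takes a second
calculation. Later, Li and Sun \cite{LS} realized the smash product as a
twisted tensor product, and twisted tensor products can in turn be viewed
as deformations by twistors (see \cite[Section 2]{K}). On the route of
\cite{LS} one makes a calculation on six tensor factors and then verifies
the axioms of a twisting operator. One of these axioms contains the
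stronger form of associativity for the action of $H$ on $V$ that is
proved in \cite[Lemmas 4.6, 4.7]{Li3}.

Here we start from the fact that $V\otimes H$ is already an $H$-module.
The commutation relation comes first and takes one line. One application
of it gives the two sides of weak associativity the same shape: an
expression in operators from $V$, applied to an expression in operators
from $H$. These are compared separately. In this comparison only one
coproduct is written out, and no iterated coproducts or pole orders have
to be matched. Neither twisting operators nor the stronger form of
associativity are needed.

The closest earlier argument is Li's construction of $V\sharp H$-modules
\cite[Proposition 4.11]{Li3}, from which we take the factorization
$Y(u,x)Y(h,x)$ and the form of (\ref{eproduct}) and (\ref{eiterate})
below. That result comes after the theorem, and it assumes a finiteness
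condition which $V\otimes H$ generally fails (Remark \ref{rfinite}). Our
observation is that finiteness in the first tensor factor is enough, so
that an argument of this kind proves the theorem itself. For an ordinary
Hopf algebra acting on a vertex algebra, smash product modules of the
form $V\otimes N$ appear in \cite{W} and \cite{LW}. No result of these
papers is used in our proofs.

There are two further sections. In Section 2 we recall the definitions
and check that tensor products preserve weak associativity. In Section 3
we prove the theorem and note what the proof gives for modules.

\section{Weak associativity and tensor products}

In this section we fix notation and recall the diagonal action of a
vertex bialgebra.

Vector spaces are over $\C$, and $f(x\pm y)$ is expanded in nonnegative
powers of the second variable. Tensor products of spaces are algebraic.
Thus $M\otimes N((x))$ consists of the \emph{finite} sums
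$\sum m_i\otimes n_i(x)$ with $m_i\in M$ and $n_i(x)\in N((x))$. For
$F\in M((x))((y))$ and $G\in M((y))((x))$ we write (cf.\ \cite{Li2})
\[
F\sim G\quad\mbox{if}\quad (x+y)^lF=(x+y)^lG
\ \mbox{ for some integer }l\ge 0.
\]

\begin{lem}\label{lsim}
a) The relation $\sim$ is preserved by finite sums and by linear maps of
the coefficient space.
b) If $F\sim G$ and $F'\sim G'$, then $F\otimes F'\sim G\otimes G'$. In
particular, $f(x)F\sim f(x)G$ for $f(x)\in\C((x))$.
c) If $0\sim G$, then $G=0$.
\end{lem}

\begin{proof}
For a) take the largest of the exponents, and for b) take their sum.
Part c) holds because $M((y))((x))$ is a vector space over the field
$\C((y))((x))$.
\end{proof}

We abbreviate $Y(u,x)$ to $u(x)$, whichever space it acts on. If $u$ is
replaced by a series in other variables, $Y$ is applied to its
coefficients. For example, $(u(x)v)(y)$ means $Y(Y(u,x)v,y)$.

\begin{de}[\cite{BK}, \cite{Li1}, \cite{Li3}]
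A \emph{nonlocal vertex algebra} is a space $V$ with a nonzero vector
$\vac$ and a linear map $V\to\Hom(V,V((x)))$, $u\mapsto u(x)$, such that
$\vac(x)=1$, $u(x)\vac\in u+xV[[x]]$, and \emph{weak associativity}
\begin{equation}\label{eassoc}
u(x+y)v(y)w\sim (u(x)v)(y)w
\end{equation}
holds for all $u,v,w\in V$. A \emph{$V$-module} is a space $W$ with a
linear map $V\to\Hom(W,W((x)))$ such that $\vac(x)=1$ and (\ref{eassoc})
holds for all $u,v\in V$, $w\in W$.
\end{de}

As in \cite{Li3}, the exponent implicit in (\ref{eassoc}) may depend on
all three vectors.

\begin{de}[\cite{Li3}]
A nonlocal vertex algebra $H$ is a \emph{vertex bialgebra} if it is also
a coalgebra, with coproduct $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$ and
counit $\varepsilon$, and both maps are homomorphisms. This means that
$\Delta(\vac)=\vac\otimes\vac$, $\varepsilon(\vac)=1$, and for $g,h\in H$,
\begin{equation}\label{ebialg}
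\Delta(g(x)h)=\sum g_{(1)}(x)h_{(1)}\otimes g_{(2)}(x)h_{(2)},
\qquad \varepsilon(g(x)h)=\varepsilon(g)\varepsilon(h).
\end{equation}
\end{de}

Modules can be tensored just as for an ordinary bialgebra:

\begin{lem}\label{ldiag}
Let $M$ and $N$ be modules for a vertex bialgebra $H$. Then $M\otimes N$
is an $H$-module under the diagonal action
$h(x)=\sum h_{(1)}(x)\otimes h_{(2)}(x)$.
\end{lem}

\begin{proof}
We have $\vac(x)=1$. By Lemma \ref{lsim} and (\ref{ebialg}),
\begin{align*}
g(x+y)h(y)(m\otimes n)
&=\sum g_{(1)}(x+y)h_{(1)}(y)m\otimes g_{(2)}(x+y)h_{(2)}(y)n\\
&\sim\sum (g_{(1)}(x)h_{(1)})(y)m\otimes (g_{(2)}(x)h_{(2)})(y)n\\
&=(g(x)h)(y)(m\otimes n).\qedhere
\end{align*}
\end{proof}

\section{The smash product and its modules}

In this section we prove Li's theorem by applying Lemma \ref{ldiag} to
$V\otimes H$. Throughout, $H$ is a vertex bialgebra.

\begin{de}[\cite{Li3}]
A nonlocal vertex algebra $V$ which is also an $H$-module is called an
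\emph{$H$-module nonlocal vertex algebra} if for all $h\in H$, $v\in V$,
\begin{align}
&h(x)v\in V\otimes\C((x)),\label{efinite}\\
&h(x)\vac=\varepsilon(h)\vac,\label{eunit}\\
&h(z)v(y)=\sum (h_{(1)}(z-y)v)(y)\,h_{(2)}(z)\quad\mbox{on }V.\label{ecomm}
\end{align}
\end{de}

The following is \cite[Theorem 4.9]{Li3}:

\begin{thm}\label{tmain}
Let $V$ be an $H$-module nonlocal vertex algebra. Then $V\otimes H$, with
vacuum vector $\vac\otimes\vac$ and with
\begin{equation}\label{esmash}
Y^{\sharp}(u\otimes h,x)(v\otimes k)
=\sum u(x)h_{(1)}(x)v\otimes h_{(2)}(x)k,
\end{equation}
is a nonlocal vertex algebra, denoted by $V\sharp H$. The maps
$v\mapsto v\otimes\vac$ and $h\mapsto\vac\otimes h$ identify $V$ and $H$
with subalgebras, and for $h\in H$, $v\in V$,
\begin{equation}\label{ecommsharp}
Y^{\sharp}(h,z)Y^{\sharp}(v,y)
=\sum Y^{\sharp}(h_{(1)}(z-y)v,y)\,Y^{\sharp}(h_{(2)},z).
\end{equation}
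\end{thm}

\begin{proof}
Put $U=V\otimes H$. Let $V$ act on the first factor of $U$ and let $H$
act diagonally. Then (\ref{esmash}) reads
\begin{equation}\label{efactor}
Y^{\sharp}(u\otimes h,x)=u(x)h(x)\quad\mbox{on }U.
\end{equation}
This product lies in $\Hom(U,U((x)))$, since $h(x)$ maps $U$ into
$V\otimes H((x))$ by (\ref{efinite}). Clearly
$Y^{\sharp}(u\otimes\vac,x)(v\otimes k)=u(x)v\otimes k$, and (\ref{eunit})
gives
\[
Y^{\sharp}(u\otimes h,x)(\vac\otimes k)=u(x)\vac\otimes h(x)k.
\]
These two formulas contain both vacuum axioms, and show that the
embeddings of $V$ and $H$ preserve vertex operators. By (\ref{ecomm}) and
coassociativity,
\[
\sum h_{(1)}(z)v(y)\otimes h_{(2)}(z)
=\sum (h_{(1)}(z-y)v)(y)\,h_{(2)}(z)\otimes h_{(3)}(z).
\]
Thus (\ref{ecomm}) holds on $U$ as well, which is (\ref{ecommsharp}).

For weak associativity, let $a=u\otimes g$, $b=v\otimes h$ and $c\in U$.
In the series $u(z)g(z)v(y)h(y)c\in U((z))((y))$, move $g(z)$ past $v(y)$
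by (\ref{ecommsharp}) and put $z=x+y$. This gives
\begin{equation}\label{eproduct}
Y^{\sharp}(a,x+y)Y^{\sharp}(b,y)c
=\sum\underbrace{u(x+y)\,(g_{(1)}(x)v)(y)}_{P}\;
\underbrace{g_{(2)}(x+y)h(y)c}_{F}.
\end{equation}
Directly from (\ref{esmash}) and (\ref{efactor}),
\begin{equation}\label{eiterate}
Y^{\sharp}(Y^{\sharp}(a,x)b,y)c
=\sum\underbrace{(u(x)g_{(1)}(x)v)(y)}_{Q}\;
\underbrace{(g_{(2)}(x)h)(y)c}_{G}.
\end{equation}
We compare the two finite sums term by term, using Lemma \ref{lsim}.
Since $g_{(1)}(x)v\in V\otimes\C((x))$, weak associativity of $V$ gives
$Pw\sim Qw$ for each $w\in V$. Since $U$ is an $H$-module
(Lemma \ref{ldiag}), we have $F\sim G$. Choose a basis $\{w_i\}$ of $V$
and write $F=\sum_i w_i\otimes F_i$ and $G=\sum_i w_i\otimes G_i$, so that
$F_i\sim G_i$ for each $i$. By (\ref{efinite}), applied twice, only
finitely many $F_i$ are nonzero. By Lemma \ref{lsim} c), the same is true
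of the $G_i$. Hence
\[
PF=\sum_i Pw_i\otimes F_i\;\sim\;\sum_i Qw_i\otimes G_i=QG.\qedhere
\]
\end{proof}

The vector $c$ in this proof could have come from a more general space,
so we obtain modules with no further calculation:

\begin{prop}\label{pmodule}
Let $V$ be an $H$-module nonlocal vertex algebra. Let $W$ be both a
$V$-module and an $H$-module, such that $h(x)W\subset W\otimes\C((x))$ and
(\ref{ecomm}) holds on $W$ for all $h\in H$, $v\in V$. Then for every
$H$-module $N$, the space $W\otimes N$ is a $V\sharp H$-module with
\[
(u\otimes h)(x)=\sum u(x)h_{(1)}(x)\otimes h_{(2)}(x).
\]
\end{prop}

\begin{proof}
Let $V$ act on the first factor of $W\otimes N$ and let $H$ act
diagonally. As above, $(u\otimes h)(x)=u(x)h(x)$ is well defined,
$(\vac\otimes\vac)(x)=1$, and (\ref{ecomm}) passes from $W$ to
$W\otimes N$. The proof of weak associativity now applies unchanged, with
$c\in W\otimes N$ and with $\{w_i\}$ a basis of the $V$-module $W$.
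\end{proof}

\begin{rem}\label{rfinite}
Taking $N=\C$, with $H$ acting through $\varepsilon$, gives the modules of
\cite[Proposition 4.11]{Li3}, where the hypotheses are stated on a
generating subset of $H$. The case $N=\C$ does not cover the smash product
acting on itself, because $U=V\otimes H$ need not satisfy
$h(x)U\subset U\otimes\C((x))$. For example, let $H=\C[t_0,t_1,\dots]$ with
each $t_n$ primitive and $g(x)h=(e^{x\partial}g)h$, where $\partial$ is
the derivation with $\partial t_n=t_{n+1}$. Then
\[
t_0(x)(\vac\otimes\vac)=\sum_{n\ge0}(\vac\otimes t_n)\frac{x^n}{n!}
\]
has infinitely many linearly independent coefficients. This causes no
difficulty in the proof of Theorem \ref{tmain}, since $P$ and $Q$ act only
on the first factor.
\end{rem}

\end{document}
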